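\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\ms}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\pv}{\operatorname{p.v.}}
\DeclareMathOperator*{\osc}{osc}

\title[1D Euler-Alignment dynamics with Riesz forces]{Global regularity for 1D Euler-Alignment dynamics with Riesz interaction forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pressureless Euler system on the circle, with singular alignment of order $\alpha$, is known to be globally regular under attraction or repulsion that is at most as singular as the Newtonian one. We consider Riesz potentials of order $\beta$, where $\beta=0$ is the Newtonian case. For all $0<\alpha<2$ and $0\le\beta\le\alpha$, and for either sign and any strength of the potential, we prove that smooth data without vacuum generate global smooth solutions. For attractive potentials this range is optimal: the problem is ill-posed when $\beta>\alpha$. The proof combines a one-sided modulus of continuity for the velocity with estimates of the force integrated along particle paths.
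\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

This paper concerns the system
\begin{align}
&\pa_t\rho+\pa_x(\rho u)=0,\qquad x\in\T=\R/\mathbb Z,\quad t>0,\label{eq:rho}\\
&\pa_tu+u\pa_xu=\int_\T\psi(x-y)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy-\pa_xK\star\rho,\label{eq:u}
\end{align}
with smooth initial data $(\rho_0,u_0)$ such that $\rho_0>0$. It describes the density and velocity of a large group of agents. The weight $\psi$ produces \emph{alignment} of Cucker--Smale type \cite{CS}, and the potential $K$ produces \emph{attraction} or \emph{repulsion}. We ask how singular $K$ can be before the alignment fails to keep the solution smooth.

\subsection{Singular alignment and global regularity}
For Lipschitz $\psi$, regularity is decided by critical thresholds on the data \cite{CCTT}. Strongly singular weights behave differently. For $0<\alpha<2$, let
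\[
\psi_\alpha(x)=\frac{c_\alpha}{|x|^{1+\alpha}},\qquad \psi_\alpha^{\rm per}(x)=\sum_{n\in\mathbb Z}\psi_\alpha(x+n),
\]
where $c_\alpha$ is chosen so that $\Lambda^\alpha f(x)=\pv\int_\R\psi_\alpha(z)(f(x)-f(x+z))\,dz$, with $\Lambda=(-\pa_x^2)^{1/2}$. If $\psi=\psi_\alpha^{\rm per}$ and $K=0$, all smooth data with $\rho_0>0$ give global smooth solutions. This is due to Do, Kiselev, Ryzhik and Tan \cite{DKRT} and to Shvydkoy and Tadmor \cite{ST1,ST3}. The condition $\rho_0>0$ cannot be dropped \cite{AC}.

The work closest to ours is that of Kiselev and Tan \cite{KT}. They prove global regularity when $K$ is the sum of a Newtonian potential of either sign and a $W^{2,\infty}$ potential. Their proof is written for $0<\alpha<1$ and allows Lipschitz perturbations of $\psi$. Later large data results treat mildly singular weights \cite{AR}, misalignment \cite{MTX}, and unidirectional flows in higher dimensions \cite{TX}. We know of no global regularity result for large data in \eqref{eq:rho}--\eqref{eq:u} with a potential more singular than the Newtonian one.

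\subsection{Euler-Riesz-Alignment system}
For $\beta\ge0$, define the periodic \emph{Riesz potential} $K_\beta$ by
\[
\pa_x^2K_\beta\star\rho=\Lambda^\beta(\rho-\bar\rho),\qquad\bar\rho=\int_\T\rho\,dx.
\]
Thus $K_0$ is Newtonian, $K_1$ is logarithmic, and for other $\beta\in(0,2)$ the singular part of $K_\beta$ is a multiple of $|x|^{1-\beta}$. The potential $kK_\beta$ is attractive for $k>0$ and repulsive for $k<0$. The case $\beta=2$, $k<0$ is a quadratic pressure.

For Riesz forces without alignment, see \cite{CJe} for local theory and blowup, and \cite{CJ1} for small global solutions with linear damping. For singular alignment with pressure, small global solutions are constructed in \cite{CTT,BTX,CJ2}; see also \cite{CDS} for continuation criteria and for models with local viscosity.

Our main theorem allows the potential to have the same order as the alignment.

\begin{theorem}\label{thm:main}
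Let $0<\alpha<2$, $0\le\beta\le\alpha$ and $k\in\R$. Let $\psi=\psi_\alpha^{\rm per}$ and $K=kK_\beta$. For all smooth data with $\rho_0>0$, the system \eqref{eq:rho}--\eqref{eq:u} has a unique global smooth solution, and $\rho$ stays positive. For every $T>0$ and every integer $N\ge2$,
\begin{equation}\label{eq:bound}
\sup_{0\le t\le T}\|(\rho,u)(t)\|_{H^N}\le C,
\end{equation}
where $C$ depends only on $\psi,K,T,N$, a positive lower bound for $\rho_0$, and an upper bound for $\|(\rho_0,u_0)\|_{H^{N+2}}$.
\end{theorem}

In the attractive case the restriction $\beta\le\alpha$ is necessary.

\begin{theorem}\label{thm:ill}
Let $0<\alpha<2$, $\beta>\alpha$ and $k>0$. Let $\psi=\psi_\alpha^{\rm per}$ and $K=kK_\beta$. Fix $T,M>0$ and an integer $N\ge9$. For all large integers $n$, there is no smooth $1/n$-periodic solution on $[0,T]$ with
\[
\rho_0=1+n^{-N-3}\cos(2\pi nx),\qquad u_0=0,\qquad \sup_{0\le t\le T}\|(\rho,u)(t)\|_{H^N}\le M.
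\]
\end{theorem}

These data tend to $(1,0)$ in $H^{N+2}$, and a unique solution would inherit their period. So for $k>0$, the conclusion of Theorem \ref{thm:main} holds if and only if $\beta\le\alpha$.

\subsection{General three-zone interactions}
The proof applies to mixtures of forces, such as short-range repulsion combined with long-range attraction.

\begin{theorem}\label{thm:general}
The conclusion of Theorem \ref{thm:main} holds for $0<\alpha<2$ and
\[
\psi=c\,\psi_\alpha^{\rm per}+\psi_L,\qquad K=\sum_{i=1}^{n}k_iK_{\beta_i}+K_{\rm reg},
\]
where $c>0$, $\psi_L\in W^{1,\infty}(\T)$, $k_i\in\R$, $0\le\beta_i\le\alpha$ and $K_{\rm reg}\in W^{2,\infty}(\T)$.
\end{theorem}

No sign condition is imposed on $\psi_L$. Theorem \ref{thm:general} contains both main theorems of \cite{KT}. The table collects the results for $\psi=\psi_\alpha^{\rm per}$ and $K=kK_\beta$. The case in its last line is not settled here.

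\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
Order&Sign&Behavior for general data with $\rho_0>0$\\ \hline
any&$k=0$&Global regularity \cite{DKRT,ST1,ST3}\\ \hline
$\beta=0$&either&Global regularity \cite{KT}\\ \hline
$0<\beta\le\alpha$&either&Global regularity (Theorem \ref{thm:main})\\ \hline
$\beta>\alpha$&attractive&Ill-posedness (Theorem \ref{thm:ill})\\ \hline
$\beta>\alpha$&repulsive&Open\\ \hline
\end{tabular}
\end{center}

\medskip
Let us describe the difficulty and the method. As in \cite{CCTT,DKRT,ST1,KT}, we use $G=\pa_xu-\Lambda^\alpha\rho$. In the setting of Theorem \ref{thm:main},
\[
(\pa_t+u\pa_x)\frac G\rho=-k\,\frac{\Lambda^\beta(\rho-\bar\rho)}{\rho}.
\]
For $\beta=0$ the right side is a function of $\rho$, which is how \cite{KT} bounds the density. For $\beta>0$ it contains derivatives of $\rho$. These must be controlled before any lower bound on $\rho$ is known, that is, while the dissipation may degenerate.

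We therefore estimate a primitive $w$ of $G$ in H\"older norms with respect to \emph{mass}. The critical exponent is
\[
\sigma_*=\frac1{1+\alpha}.
\]
A H\"older bound on $w$ gives a one-sided bound on increments of $u$. This controls the total variation in time of the distance between two particles, and with it the time integral of the force. The loop closes for every exponent below $\sigma_*$. A localized maximum principle then takes us past $\sigma_*$, where the one-sided bound becomes Lipschitz and rules out vacuum.

The one-sided bound is in the spirit of the Aronson--B\'enilan estimate \cite{AB}, and we prove it by the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV}. Expressing the force through $u-w$ parallels the treatment of pressure by the effective velocity in 1D Navier--Stokes equations \cite{Has}.

\section{Euler-Riesz-Alignment system}

In this section we prove Theorem \ref{thm:general}, which includes Theorem \ref{thm:main}. After rescaling $t,\rho,u$, we may assume that $\bar\rho=1$ and that the coefficient of $\psi_\alpha^{\rm per}$ is $1$. Functions on $\T$ are extended periodically to $\R$.

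Consider a smooth solution with $\rho>0$ on $[0,T)$, where $T<\infty$. Positive constants $C,c$ may depend on $\psi,K,T$, $\min\rho_0$, $\|(\rho_0,u_0)\|_{H^3}$ and on exponents once they are fixed. They do not depend on $t<T$. Set
\[
A=\pa_x^{-1}\Lambda^\alpha\rho=\pv\int_\R\Psi(x-z)\rho(z)\,dz,\qquad\Psi(z)=\frac{c_\alpha}{\alpha}\frac{\operatorname{sgn}z}{|z|^\alpha},\qquad w=u-A,\qquad G=\pa_xw.
\]
The principal value is taken both at $z=x$ and at infinity. Note that $\Psi'=-\psi_\alpha$ away from $0$. By \eqref{eq:rho}, $(\pa_t+u\pa_x)A=u\Lambda^\alpha\rho-\Lambda^\alpha(\rho u)$, which is the singular part of the alignment force. Hence
\begin{equation}\label{eq:w}
(\pa_t+u\pa_x)w=E:=\kappa A+R\star A-\pa_xK_{\rm reg}\star\rho+\psi_L\star(\rho u)-u\,(\psi_L\star\rho).
\end{equation}
Here $\kappa=-\sum_{\beta_i=\alpha}k_i$ and $R=-\sum_{\beta_i<\alpha}k_i\mathcal G_{\alpha-\beta_i}$, and $\mathcal G_\tau$ is the periodic kernel of $\Lambda^{-\tau}$.

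For $0<\tau<2$, the kernel $\mathcal G_\tau$ is a positive multiple of $\int_0^\infty t^{\tau/2-1}(p_t-1)\,dt$, where $p_t$ is the periodic heat kernel. It is therefore even, decreasing on $(0,1/2)$, and satisfies $|\mathcal G_\tau'(z)|\le C|z|^{\tau-2}$. Fix $0<\epsilon<\min\{1,\alpha\}$ with $\epsilon\le\alpha-\beta_i$ whenever $\beta_i<\alpha$. The same formula gives $|R^{(j)}(z)|\le C|z|^{\epsilon-1-j}$ for $j\le2$ and $|z|\le1/2$. Using a dyadic partition of unity, write $R$ as a smooth function plus $\sum_sR_s$, where $s$ runs over $\{2^{-2},2^{-3},\dots\}$ and
\[
\operatorname{supp}R_s\subset[-s,s],\qquad|R_s^{(j)}|\le Cs^{\epsilon-1-j}\quad(j\le2).
\]
We put $b_s=R_s\star\pa_xA$. Sums over $s$ always refer to these dyadic values.

Since $R\in L^1$, we have $|E|\le C(1+\|u\|_{L^\infty}+\|w\|_{L^\infty})$. The singular alignment force has a favorable sign at extrema of $u$. So \eqref{eq:u}, \eqref{eq:w} and Gronwall's inequality give
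\begin{equation}\label{eq:Linfty}
\|u\|_{L^\infty}+\|w\|_{L^\infty}+\|A\|_{L^\infty}\le C.
\end{equation}

For an interval $I=[y,x]\subset\R$, we write
\[
\ms(I)=\int_I\rho,\qquad[f]_I=f(x)-f(y),\qquad I^s=[y-s,x+s].
\]
We label particle paths $X(m,t)$, $m\in\R$, by mass. Thus $\pa_tX=u(X,t)$, $\pa_mX=1/\rho(X,t)$ and $X(m+1,t)=X(m,t)+1$. When $I$ is carried by the flow, its mass is constant, and
\begin{equation}\label{eq:I}
\frac d{dt}|I|=[u]_I,\qquad\frac d{dt}[w]_I=[E]_I=\kappa_I[u]_I-\kappa[w]_I+\sum_s\int_Ib_s+O(|I|).
\end{equation}
Here $\kappa_I=\kappa-(\psi_L\star\rho)(y)$. By \eqref{eq:rho} and \eqref{eq:Linfty}, $|\kappa_I|+|\frac d{dt}\kappa_I|\le C$. Integrating \eqref{eq:I} in time, by parts in the term with $\kappa_I$, we obtain
\begin{equation}\label{eq:master}
|[w]_{I}(t)|\le C\ms(I)+C\max_{\tau\le t}|I(\tau)|+\int_0^t\Big(C|[w]_I|+\sum_s\Big|\int_Ib_s\Big|\Big)d\tau.
\end{equation}

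\subsection{The force at a fixed time}
The rate of alignment at scales larger than $s$ is measured by
\[
a_s(x)=\int_\R\frac{\rho(x+z)}{(s+|z|)^{1+\alpha}}\,dz.
\]
This quantity decreases in $s$, and $c\le a_s\le Cs^{-1-\alpha}$ for $s\le1$. Its values at points within distance $Cs$ are comparable, and $\ms([x-s,x+s])\le Cs^{1+\alpha}a_s(x)$. We have two bounds on $b_s$:
\begin{equation}\label{eq:bs}
|b_s|\le Cs^\epsilon a_s,\qquad\Big|\int_Ib_s\Big|\le Cs^\epsilon\min\Big\{1,\frac{|I|}s\Big\}\osc_{I^s}A.
\end{equation}
The first follows from $|\Lambda^\alpha R_s(z)|\le Cs^\epsilon(s+|z|)^{-1-\alpha}$. For the second, write $\int_Ib_s=\int(R_s(x-z)-R_s(y-z))A(z)\,dz$. The kernel has mean zero, is supported in $I^s$, and has $L^1$ norm at most $Cs^\epsilon\min\{1,|I|/s\}$.

For $0<s\le|I|$, let $\phi_{I,s}$ be a smooth function supported in $I$, with $|\phi_{I,s}''|\le Cs^{-2}$. We require it to increase from $0$ to $1$ over the first length $s/3$, to decrease to $0$ over the last length $s/3$, and to equal $1$ in between. Integration by parts gives $|\int\phi_{I,s}\pa_xf|\le\osc_If$.

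\begin{lemma}\label{lem:tail}
For $0<s\le|I|$,
\[
\int\phi_{I,s}\,\pa_xA\le C\ms(I)s^{-\alpha},\qquad\int_Ia_s\le C\Big(\ms(I)s^{-\alpha}+\osc_IA\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi=\phi_{I,s}$. We claim that
\[
\Lambda^\alpha\phi(z)\le Cs^{-\alpha}\mathbf 1_I(z)-c\int_I\frac{dx}{(s+|x-z|)^{1+\alpha}}.
\]
For $z\in I$, both $|\Lambda^\alpha\phi|$ and the integral are at most $Cs^{-\alpha}$. For $z\notin I$, we have $\Lambda^\alpha\phi(z)=-\int\psi_\alpha(x-z)\phi(x)\,dx$. Each end piece of $I$ of length $s/3$ is adjacent to a piece of equal length on which $\phi=1$, and $s+|x-z|$ is comparable on the two pieces. This proves the claim. Integrating it against $\rho$ gives $\int\phi\,\pa_xA+c\int_Ia_s\le C\ms(I)s^{-\alpha}$, which implies both bounds.
\end{proof}

The next lemma converts \eqref{eq:bs} into a bound on windows of prescribed mass. Such windows move with the flow, so the bound can be integrated in time. Let
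\[
\Omega_m(\ell)=\osc_{[X(m-\ell),X(m+\ell)]}A.
\]

\begin{lemma}\label{lem:small}
For $I=[X(m),X(m+h)]$ and $0<r\le1$,
\[
\sum_{s\le r}\Big|\int_Ib_s\Big|\le Cr^\epsilon\sum_{j\ge0}2^{-j}\,\Omega_m\big(C2^{j(1+\alpha)}h\big).
\]
\end{lemma}

\begin{proof}
Let $s_0$ be the largest number in $(0,|I|]$ with $\Omega_m(h)\le hs_0^{-\alpha}$. Apply Lemma \ref{lem:tail} to the subinterval of length $s_0$ at each end of $I$. It gives $a_{s_0}\le Chs_0^{-1-\alpha}$ at both endpoints. Therefore
\begin{equation}\label{eq:doubling}
\ms(I^s)\le Ch\max\{1,s/s_0\}^{1+\alpha}\qquad\text{for all }s>0.
\end{equation}
If $s\le s_0$, then \eqref{eq:bs} and \eqref{eq:doubling} give $|\int_Ib_s|\le Cs^\epsilon\Omega_m(Ch)$.

If $s>s_0$ and $s_0=|I|$, choose $j$ with $2^{j-1}<s/|I|\le2^j$. The same two estimates give $|\int_Ib_s|\le Cs^\epsilon2^{-j}\Omega_m(C2^{j(1+\alpha)}h)$.

If $s>s_0$ and $s_0<|I|$, then $hs_0^{-\alpha}=\Omega_m(h)$. By \eqref{eq:bs} and Lemma \ref{lem:tail}, $|\int_Ib_s|\le Cs^\epsilon\int_Ia_{s_0}\le Cs^\epsilon\Omega_m(h)$.

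Summing over $s\le r$ finishes the proof.
\end{proof}

\subsection{A one-sided modulus for the velocity}
Let $\omega(\xi,t)$ be smooth for $\xi>0$, and concave and strictly increasing in $\xi$, with $\omega(0+,t)=0$. Primes denote derivatives in $\xi$. For $\varsigma=\pm1$, consider the property
\begin{equation}\label{eq:mod}
\varsigma[u]_I<\omega(|I|,t)\qquad\text{for all nondegenerate intervals }I.
\end{equation}
All our moduli satisfy $\omega''(0+)=-\infty$. As in \cite{KNV}, this prevents \eqref{eq:mod} from being lost on the diagonal. Indeed, either $\omega'(0)=\infty$, or Taylor's formula and the non-strict form of \eqref{eq:mod} give $\varsigma\pa_xu<\omega'(0)$. So if \eqref{eq:mod} holds initially and fails later, there is a first time at which equality holds for some $I=[y,x]$. By periodicity, $\xi=|I|<1$. We call this a \emph{breakthrough}.

\begin{lemma}\label{lem:break}
At a breakthrough, with $\omega$ and its derivatives evaluated at $\xi$,
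\begin{equation}\label{eq:break}
\pa_t\omega+\varsigma(1+\alpha)\omega\omega'+\cD\le\alpha\omega'[w]_I+\varsigma[E]_I.
\end{equation}
Here $\cD=\int_\R\mathcal K(\zeta)\rho(z)\,dz$, with $\zeta=\max\{|z-x|,|z-y|\}$ and
\begin{align*}
\mathcal K(\zeta)&=B(0)\psi_\alpha(\zeta)+B(\zeta)\big(\psi_\alpha(\zeta-\xi)-\psi_\alpha(\zeta)\big),\\
B(\zeta)&=\omega(\xi)+\omega'(\xi)(\zeta-\xi)-\omega(\zeta).
\end{align*}
Both terms in $\mathcal K$ are nonnegative.
\end{lemma}

\begin{proof}
The last statement follows from concavity and $\zeta\ge\xi/2$. Let $V(z)=\varsigma u(z)-\omega'(\xi)z$. Then $V'(x)=V'(y)=0$ and $V(x)-V(y)=B(0)$. Since $z\psi_\alpha(z)=\alpha\Psi(z)$, differentiating along the flow gives
\[
\frac d{dt}\varsigma[u]_I=\int_\R Q(z)\rho(z)\,dz-\alpha\omega'[A]_I+\varsigma[E]_I,
\]
where
\[
Q(z)=\psi_\alpha(z-x)(V(z)-V(x))-\psi_\alpha(z-y)(V(z)-V(y)).
\]
The integral converges absolutely. If $z\ge(x+y)/2$, the modulus on $[y,z]$ gives $V(z)-V(x)\le-B(\zeta)$. Hence
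\[
Q(z)=\big(\psi_\alpha(\zeta-\xi)-\psi_\alpha(\zeta)\big)(V(z)-V(x))-B(0)\psi_\alpha(\zeta)\le-\mathcal K(\zeta).
\]
If $z\le(x+y)/2$, the modulus on $[z,x]$ gives $V(y)-V(z)\le-B(\zeta)$, and again $Q\le-\mathcal K$. Finally, $[A]_I=\varsigma\omega-[w]_I$, and at a first contact $\frac d{dt}\varsigma[u]_I\ge\pa_t\omega+\varsigma\omega\omega'$.
\end{proof}

For $\varsigma=1$ the nonlinear term in \eqref{eq:break} has a favorable sign. This allows an estimate that uses no lower bound on $\rho$. Consider the hypothesis
\begin{equation}\label{eq:hyp}
|[w]_I|\le\lambda\,\ms(I)^\sigma\qquad\text{for all intervals }I\text{ and all times in }[0,t],
\end{equation}
where $\lambda\ge1$. In the next two results the constants do not depend on $\lambda$.

\begin{proposition}\label{prop:one}
Assume \eqref{eq:hyp} with $\sigma\in(0,1)$, $\sigma\ne\sigma_*$. Then, on $[0,t]$,
\[
[u]_I\le C\lambda^{\frac1{1-\sigma}}|I|^\gamma,\qquad\gamma=\min\Big\{1,\frac{\alpha\sigma}{1-\sigma}\Big\}.
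\]
\end{proposition}

\begin{proof}
If $\sigma<\sigma_*$, then $\gamma<1$, and we take $\omega(\xi)=\Gamma\xi^\gamma$ and $\mu=0$. If $\sigma>\sigma_*$, we fix $0<\mu\le\epsilon$ with $(\alpha-\mu)\sigma\ge1-\sigma$ and take $\omega(\xi)=\Gamma\int_0^\xi e^{-\tau^\mu}d\tau$. In both cases $\omega$ and $\xi\omega'$ are comparable to $\Gamma\xi^\gamma$ on $(0,1]$. For large $\Gamma$, \eqref{eq:mod} holds initially with $\varsigma=1$. Suppose there is a breakthrough, and set
\[
\fa=\int_\R\frac{\rho(x+z)}{(\xi+|z|)^{1+\alpha-\mu}}\,dz,\qquad\cW=\osc_{I^{2\xi}}w.
\]
Note that $\fa\ge c$ and $\fa\ge\xi^\mu a_\xi(x)$.

\emph{Step 1: $\cD\ge c\,\omega\fa$.} The number $\zeta$ is comparable to $\xi+|z-x|$. For the first modulus, the claim follows from $B(0)=(1-\gamma)\omega$. For the second, $|\omega''(\tau)|\ge c\Gamma\tau^{\mu-1}$ on $(0,3]$. Hence $B(0)\ge c\Gamma\xi^{1+\mu}$, and $B(\zeta)\ge c\Gamma\zeta^{1+\mu}$ for $2\xi\le\zeta\le3$. Also $\psi_\alpha(\zeta-\xi)-\psi_\alpha(\zeta)\ge c\xi\zeta^{-2-\alpha}$ for $\zeta\ge2\xi$. Thus $\mathcal K(\zeta)\ge c\Gamma\xi\zeta^{\mu-1-\alpha}$ for all $\zeta\le3$. By periodicity and $\mu<\alpha$, this region accounts for a fixed fraction of $\fa$.

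\emph{Step 2: $|[E]_I|\le C(\omega+\cW+\xi\fa)$.} For every interval $J\subset I^{2\xi}$ we have $[A]_J=[u]_J-[w]_J\le5\omega+\cW$. With $\phi=\phi_{I^{2\xi},\xi}$, we can write $\int\phi\,\pa_xA=A_+-A_-$. Here $A_-$ and $A_+$ are weighted averages of $A$ to the left and to the right of $I^\xi$. It follows that
\[
A_+-5\omega-\cW\le A\le A_-+5\omega+\cW\qquad\text{on }I^\xi.
\]
Moreover, $|A_+-A_-|=|\int\rho\,\Lambda^\alpha\phi|\le C\xi a_\xi(x)$. So \eqref{eq:bs} gives
\[
\sum_{s\le\xi}\Big|\int_Ib_s\Big|\le C\xi^\epsilon\big(\omega+\cW+\xi a_\xi(x)\big),\qquad
\sum_{s>\xi}\Big|\int_Ib_s\Big|\le C\xi\sum_{s>\xi}s^\epsilon a_s(x)\le C\xi\fa.
\]
The last inequality uses $\sum_{\xi<s\le1}s^\epsilon(s+|z|)^{-1-\alpha}\le C(\xi+|z|)^{\mu-1-\alpha}$. The claim now follows from \eqref{eq:I} and $\mu\le\epsilon$.

\emph{Step 3: conclusion.} We have $\ms(I^{2\xi})\le C\xi^{1+\alpha-\mu}\fa$. By \eqref{eq:hyp} and Young's inequality, for any $\eta>0$,
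\[
\cW\le C\lambda\xi^{(\alpha-\mu)\sigma}(\xi\fa)^\sigma\le\eta\,\xi\fa+C_\eta\lambda^{\frac1{1-\sigma}}\xi^\gamma.
\]
Insert the three bounds in \eqref{eq:break}, and use $\omega'\ge c\Gamma$ and $\xi\le\xi^\gamma\le C\omega/\Gamma$. We get
\[
\omega\omega'+c\,\omega\fa\le C\big(\eta+\Gamma^{-1}\big)\omega\fa+C_\eta\lambda^{\frac1{1-\sigma}}\Gamma^{-1}\omega\omega'.
\]
This is false if $\eta$ is small and $\Gamma$ is a large multiple of $\lambda^{1/(1-\sigma)}$.
\end{proof}

Below the critical exponent, the dependence on $\lambda$ becomes linear once intervals are measured by mass.

\begin{lemma}\label{lem:time}
Assume \eqref{eq:hyp} with $0<\sigma<\sigma_*$. Let $I$ be carried by the flow, with $\ms(I)=h$, and let $0<r\le1$. Then
\begin{equation}\label{eq:time}
[u]_I\le C\lambda h^\sigma\quad\text{on }[0,t],\qquad\int_0^t\sum_{s\le r}\Big|\int_Ib_s\Big|\,d\tau\le Cr^\epsilon\lambda h^\sigma.
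\end{equation}
\end{lemma}

\begin{proof}
Define $d_0$ by $hd_0^{-\alpha}=\lambda h^\sigma$. Then $\lambda^{1/(1-\sigma)}d_0^\gamma=\lambda h^\sigma$. So Proposition \ref{prop:one} gives $[u]_J\le C\lambda h^\sigma$ whenever $|J|\le d_0$. If $|I|>d_0$, take $\phi=\phi_{I,d_0}$ and write
\[
[u]_I=\int_I(1-\phi)\pa_xu+\int\phi\,\pa_xw+\int\phi\,\pa_xA.
\]
The first term is an average of sums $[u]_{J_1}+[u]_{J_2}$ with $|J_i|\le d_0$. The second is at most $\osc_Iw$. The third is at most $Chd_0^{-\alpha}$ by Lemma \ref{lem:tail}. This proves the first bound.

Next let $J=[X(m-\ell),X(m+\ell)]$ with $\ell\le1$. By the first bound, every subinterval $J'$ of $J$ satisfies $[u]_{J'}\le C\lambda\ell^\sigma$. Applying this to the two components of $J\setminus J'$ also gives $-[u]_{J'}\le C\lambda\ell^\sigma-[u]_J$. Therefore
\begin{equation}\label{eq:osc}
\osc_Ju\le C\lambda\ell^\sigma-\frac d{dt}|J|.
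\end{equation}
Since $A=u-w$ and $|J(0)|\le C\ell$, we conclude that $\int_0^t\Omega_m(\ell)\,d\tau\le C\lambda\ell^\sigma$. For $\ell>1$ the same bound follows from \eqref{eq:Linfty}. Now integrate Lemma \ref{lem:small} in time. The series $\sum_j2^{-j}2^{j(1+\alpha)\sigma}$ converges because $\sigma<\sigma_*$.
\end{proof}

\subsection{A priori bounds}
We first obtain every exponent below $\sigma_*$.

\begin{proposition}\label{prop:sub}
For each $\sigma\in(0,\sigma_*)$, all intervals with $\ms(I)\le1$ satisfy
\[
|[w]_I|+|I|\le C\ms(I)^\sigma\qquad\text{on }[0,T).
\]
\end{proposition}

\begin{proof}
Let $\lambda(t)$ be the least $\lambda\ge1$ for which \eqref{eq:hyp} holds. It is finite for $t<T$, and by periodicity only masses $h\le1$ matter. By \eqref{eq:time},
\[
|I(t)|\le Ch+Ch^\sigma\int_0^t\lambda(\tau)\,d\tau.
\]
By \eqref{eq:bs}, $\sum_{s>r}|\int_Ib_s|\le Cr^{-1-\alpha}|I|$. So \eqref{eq:master} and \eqref{eq:time} give
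\[
\lambda(t)\le Cr^\epsilon\lambda(t)+Cr^{-1-\alpha}\Big(1+\int_0^t\lambda(\tau)\,d\tau\Big).
\]
Fix $r$ with $Cr^\epsilon\le1/2$ and apply Gronwall's inequality.
\end{proof}

\begin{theorem}[Upper bound on density]\label{thm:upper}
We have $\rho\le C$ on $\T\times[0,T)$.
\end{theorem}

\begin{proof}
Since $\sigma_*>1-\alpha$, we can choose $\sigma<\sigma_*$ such that both $\sigma$ and $\gamma=\alpha\sigma/(1-\sigma)$ exceed $1-\alpha$. Integrate by parts in $\rho-1=\mathcal G_\alpha\star\pa_xA$, and use $0\le-\mathcal G_\alpha'(z)\le Cz^{\alpha-2}$. Propositions \ref{prop:one} and \ref{prop:sub} give
\begin{align*}
\rho(x)-1&=\int_0^{1/2}\big(-\mathcal G_\alpha'(z)\big)\big(A(x+z)-A(x-z)\big)\,dz\\
&\le C\int_0^{1/2}z^{\alpha-2}\big(z^\gamma+\|\rho\|_{L^\infty}^\sigma z^\sigma\big)\,dz\le C\big(1+\|\rho\|_{L^\infty}^\sigma\big).
\end{align*}
As $\sigma<1$, the bound follows.
\end{proof}

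To pass the critical exponent, we let $r$ be a power of $h$ in \eqref{eq:time}. The force at scales above $r$ is then too large for Gronwall's inequality. We control it by the contraction that the alignment produces at the same scales.

\begin{proposition}\label{prop:super}
There is $\sigma'\in(\sigma_*,1)$ such that $|[w]_I|\le C\ms(I)^{\sigma'}$ for all intervals $I$, on $[0,T)$.
\end{proposition}

\begin{proof}
Let $\delta=(1-\sigma_*)/7$. Choose $\sigma\in(1/3,\sigma_*)$ with $\sigma':=\sigma+\epsilon\delta>\sigma_*$, and note that $\sigma'\le1-6\delta$. By \eqref{eq:Linfty} it suffices to consider small masses. Fix a small $h$ and set
\[
r=h^\delta,\qquad\ell=r^3,\qquad\cW(t)=\sup_{\ms(I)\le h}|[w]_I(t)|.
\]
Thus $h\ell^{-2}\le h^{\sigma'}$ and $r^\epsilon h^\sigma=h^{\sigma'}$.

Fix a label $m_0$. Take a smooth $1$-periodic function $g$ with $0\le g\le1$ and $g(m_0)=1$, supported within distance $\ell$ of $m_0+\mathbb Z$, and with $|g^{(j)}|\le C\ell^{-j}$ for $j\le2$. Then $\Theta(m)=m+hg(m)$ is a diffeomorphism of $\R$. Define
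\[
d(m,t)=X(\Theta(m),t)-X(m,t),\qquad\Phi(t)=\max_md(m,t).
\]
The maximum is attained at some $m_*$ with $|m_*-m_0|\le\ell$. By Proposition \ref{prop:sub}, $\Phi\le Cr$ and $|X(m_*)-X(m_0)|\le Cr$. Put $y_*=X(m_*)$ and $x_*=X(\Theta(m_*))$. The function $\Phi$ is locally Lipschitz, and for almost every $t$,
\begin{equation}\label{eq:Phi1}
\Phi'=u(x_*)-u(y_*)\le\cW+A(x_*)-A(y_*).
\end{equation}

Let $D_1(m)=y_*-X(m)$ and $D_2(m)=x_*-X(\Theta(m))$. Changing variables gives
\[
\pv\int_\R\Psi(D_1)\,dm=A(y_*),\qquad\pv\int_\R\Psi(D_2)\,dm=\pv\int_\R\Psi(x_*-z)\chi(z)\rho(z)\,dz,
\]
where $\chi(X(\Theta(m)))=1/\Theta'(m)$. These changes of variables preserve the principal values. They move an inner cutoff of size $\eta$ by $O(\eta^2)$ and the outer cutoff by $O(1)$, and $0<\alpha<2$.

The function $\chi$ is periodic and $|\chi-1|\le Ch/\ell$. By Theorem \ref{thm:upper}, $|\chi'|\le Ch\ell^{-2}$. The periodization of $\Psi$ is bounded by $C|z|^{-\alpha}$ for $|z|\le1/2$, and $|z|^{1-\alpha}$ is locally integrable. Using also \eqref{eq:Linfty}, we get
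\begin{equation}\label{eq:Phi2}
\pv\int_\R\Psi(D_2)\,dm=\chi(x_*)A(x_*)+O(h\ell^{-2})=A(x_*)+O(h^{\sigma'}).
\end{equation}

The numbers $D_1$ and $D_2$ have the same sign, and $D_2-D_1=\Phi-d(m)\ge0$. Hence $\Psi(D_2)\le\Psi(D_1)$ for all $m\ne m_*$. Where $g(m)=0$ we have $D_2-D_1=\Phi\le Cr$, so that
\[
\Psi(D_2)-\Psi(D_1)\le-c\,\Phi\,(r+|D_1|)^{-1-\alpha}.
\]
The integral of $(r+|D_1|)^{-1-\alpha}$ over all $m$ is $a_r(y_*)\ge c$. The set $\{g\ne0\}$ contributes at most $C\ell r^{-1-\alpha}=Cr^{2-\alpha}$, which is less than $a_r(y_*)/2$ for small $h$. Also, $a_r(y_*)$ is comparable to $a_r(X(m_0))$. So \eqref{eq:Phi1} and \eqref{eq:Phi2} yield
\[
\Phi'+c\,a_r(X(m_0))\,\Phi\le\cW+Ch^{\sigma'}.
\]
Since $\Phi(0)\le Ch$, it follows that
\begin{equation}\label{eq:Phi3}
\max_{[0,t]}\Phi+\int_0^ta_r(X(m_0))\,\Phi\,d\tau\le Ch^{\sigma'}+C\int_0^t\cW\,d\tau.
\end{equation}

Now let $I=[X(m_0),X(m_0+h')]$ with $h'\le h$. Then $|I|\le\Phi\le Cr$, and \eqref{eq:bs} gives
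\[
\sum_{s>r}\Big|\int_Ib_s\Big|\le Ca_r(X(m_0))\,\Phi.
\]
By Proposition \ref{prop:sub} and \eqref{eq:time}, the scales $s\le r$ contribute at most $Ch^{\sigma'}$ to \eqref{eq:master}. Use \eqref{eq:Phi3} in \eqref{eq:master} and take the supremum over $m_0$ and $h'$. This gives $\cW(t)\le Ch^{\sigma'}+C\int_0^t\cW\,d\tau$, and Gronwall's inequality finishes the proof.
\end{proof}

\begin{theorem}[Lower bound on density]\label{thm:lower}
On $\T\times[0,T)$, we have
\[
\pa_xu\le C,\qquad\rho\ge c,\qquad|G|\le C.
\]
\end{theorem}

\begin{proof}
Propositions \ref{prop:super} and \ref{prop:one} give $\pa_xu\le C$. The lower bound follows from $(\pa_t+u\pa_x)\log\rho=-\pa_xu$. In particular, length and mass are now comparable.

Let $\lambda(t)=\|G(t)\|_{L^\infty}$. For $J=[X(m-\ell),X(m+\ell)]$, the argument for \eqref{eq:osc} now gives $\osc_Ju\le C\ell-\frac d{dt}|J|$. Hence
\[
\int_0^t\Omega_m(\ell)\,d\tau\le C\ell\Big(1+\int_0^t\lambda\,d\tau\Big).
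\]
For $I=[X(m),X(m+h)]$, \eqref{eq:bs} gives $|\int_Ib_s|\le Cs^\epsilon\min\{1,h/s\}\,\Omega_m(C(h+s))$. Its time integral is at most $Cs^\epsilon h(1+\int_0^t\lambda)$. Sum over $s$, divide \eqref{eq:master} by $h$, and let $h\to0$. We obtain $\lambda(t)\le C(1+\int_0^t\lambda)$, so $\lambda$ is bounded.
\end{proof}

\subsection{Local wellposedness}
The local theory follows the energy method of \cite{DKRT,KT}. We need it for all $\alpha\in(0,2)$ and with a different continuation criterion, so we give the estimates.

\begin{theorem}[Local wellposedness]\label{thm:local}
Smooth data with $\rho_0>0$ generate a unique smooth solution with $\rho>0$ on a maximal interval $[0,T_*)$. Suppose that $T\le T_*$ is finite and
\begin{equation}\label{eq:crit}
\sup_{t<T}\big(\|u\|_{W^{1,\infty}}+\|G\|_{L^\infty}\big)\le M.
\end{equation}
Then $T<T_*$. Moreover, for each integer $N\ge3$, the quantity
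\[
Y^2=1+\|\rho\|_{H^N}^2+\|w\|_{H^{N+1-\alpha/2}}^2
\]
is bounded on $[0,T]$ in terms of $\psi,K,M,T,N,Y(0)$ and $\min\rho_0$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:crit}, and let the constants depend on $M$ and $N$. Then $\rho$ and $1/\rho$ are bounded, and so is $\Lambda^\alpha\rho=\pa_xu-G$. Thus $\rho$ is bounded in $C^\theta$ for a fixed $\theta\in(\alpha/2,\min\{\alpha,1\})$. Let $Z=\|\rho\|_{H^{N+\alpha/2}}$. The definitions of $w$ and $E$ and the usual tame product estimate give
\[
\|u\|_{H^{N+1-\alpha/2}}+\|E\|_{H^{N+1-\alpha/2}}\le C(Y+Z).
\]

With $p=\pa_xu$, the function $f=\pa_x^N\rho$ solves
\[
\pa_tf+u\pa_xf+\rho\Lambda^\alpha f=-\rho\,\pa_x^NG-\sum_{j=1}^N\binom{N+1}{j}\pa_x^j\rho\;\pa_x^{N-j}p.
\]
For $1\le j\le N$,
\[
\|\pa_x^j\rho\;\pa_x^{N-j}p\|_{L^2}\le C\big(\|p\|_{L^\infty}\|\rho\|_{H^N}+\|\rho\|_{C^\theta}\|p\|_{H^{N-\alpha/2}}\big)\le C(Y+Z).
\]
To see this, use a Littlewood--Paley decomposition. The terms in which $p$ has much lower frequency than $\rho$ are almost orthogonal and give the first product. In the other terms, the block $p_l$ of $p$ at frequency $2^l$ contributes at most $C\|\rho\|_{C^\theta}2^{l(N-\theta)}\|p_l\|_{L^2}$. These are summable because $\theta>\alpha/2$.

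Multiplication by a $C^\theta$ function is bounded on $H^{\alpha/2}$, so $|\int f\rho\,\pa_x^NG|\le CYZ$. Also,
\[
\int_\T\rho f\Lambda^\alpha f=\frac12\int_\T\int_\R\rho(x)\psi_\alpha(z)|f(x+z)-f(x)|^2\,dz\,dx+\frac12\int_\T f^2\Lambda^\alpha\rho\ge cZ^2-CY^2.
\]

Next, $\pa_tG+\pa_x(uG)=\pa_xE$. We use the Kato--Ponce type commutator estimate (see \cite{KP}, and \cite{CCTT,KT} for this form)
\[
\|[\Lambda^\tau\pa_x,u]G\|_{L^2}\le C\big(\|\pa_xu\|_{L^\infty}\|G\|_{H^\tau}+\|\pa_xu\|_{H^\tau}\|G\|_{L^\infty}\big),\qquad\tau=N-\alpha/2.
\]
It gives $\frac d{dt}\|\Lambda^\tau G\|_{L^2}^2\le CY(Y+Z)$. The $L^2$ norms of $\rho$ and $w$ are estimated directly from their equations. Altogether,
\begin{equation}\label{eq:energy}
\frac d{dt}Y^2+cZ^2\le CY^2.
\end{equation}

For existence, add $\eta\pa_x^2\rho$ and $\eta\pa_x^2w$ to the right sides of \eqref{eq:rho} and \eqref{eq:w}, keeping $u=w+\pa_x^{-1}\Lambda^\alpha\rho$. Since $\alpha<2$, this is a semilinear heat system. The new terms have favorable signs in \eqref{eq:energy} and in the minimum principle for $\rho$. The norms in \eqref{eq:crit} are controlled by $Y$ with $N=3$. So the solutions exist on a time interval independent of $\eta$, with uniform bounds for every $N$, and we pass to the limit by compactness.

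The difference of two smooth solutions solves a linear system with smooth coefficients and the same principal part. The same estimates apply to it and give uniqueness. Finally, \eqref{eq:energy} gives the stated bound and the continuation past $T$.
\end{proof}

\subsection{Global wellposedness}
By \eqref{eq:Linfty} and Theorem \ref{thm:lower}, condition \eqref{eq:crit} reduces to a lower bound on $\pa_xu$. We first bound a H\"older norm of $\rho$, using the splitting of the breakthrough terms from \cite{DKRT,KT}.

\begin{lemma}\label{lem:holder}
There is $\nu\in(0,1)$ such that $|[u]_I|\le C|I|^{1-\alpha+\nu}$ for $|I|\le1$, on $[0,T)$.
\end{lemma}

\begin{proof}
For $\alpha>1$ this follows from \eqref{eq:Linfty}, with $\nu=\alpha-1$. Let $\alpha\le1$. We have
\begin{equation}\label{eq:critu}
|[u]_I|\le C|I|^{1-\alpha}\qquad\text{for }|I|\le1.
\end{equation}
For $\alpha=1$ this is \eqref{eq:Linfty}. For $\alpha<1$ it follows from the bounds on $\rho$ and $G$, since $\|\Psi(\cdot+\xi)-\Psi\|_{L^1(\R)}=C\xi^{1-\alpha}$.

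We show that $\rho$ obeys the modulus $\omega(\xi)=M\xi^\nu$ for small $\nu\le\alpha/2$ and large $M$. In the estimates below the constants do not depend on $\nu$ or $M$. Suppose that $\rho(x)-\rho(y)=\omega(\xi)$ at a first time, where $\xi=|x-y|\le1/2$. Let $q=\Lambda^\alpha\rho$. From $(\pa_t+u\pa_x)\rho=-\rho q-\rho G$ and \eqref{eq:critu},
\begin{equation}\label{eq:rhobreak}
0\le-\omega q(x)-\rho(y)\big(q(x)-q(y)\big)+C\nu\omega\xi^{-\alpha}+C.
\end{equation}

The inequality $\rho(x+z)\le\rho(y)+\omega(|x+z-y|)$ gives
\[
-q(x)\le\omega\xi^{-\alpha}\pv\int_\R\psi_\alpha(z)\big(|1+z|^\nu-1\big)\,dz\le C\nu\omega\xi^{-\alpha}.
\]
Indeed, the range $|z|\le1$ contributes a nonpositive amount by concavity. For $|z|>1$ we use $|1+z|^\nu-1\le\nu|2z|^{\alpha/2}\log|2z|$.

Next, $q(x)-q(y)=\int\psi_\alpha(z)e(z)\,dz$, where $e(z)=\omega(\xi)-\rho(x+z)+\rho(y+z)\ge0$. After cancellation,
\[
\int_{-2\xi}^{2\xi}e(z)\,dz\ge4\xi\omega(\xi)-\xi\omega(4\xi)\ge2\xi\omega(\xi).
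\]
Hence $q(x)-q(y)\ge c\,\omega\xi^{-\alpha}$.

Since $\omega(\xi)\le\max\rho\le C$ and $\rho(y)\ge c$, \eqref{eq:rhobreak} becomes $0\le(C\nu-c)M\xi^{\nu-\alpha}+C$. This is false for small $\nu$ and large $M$. Thus $\rho$ is bounded in $C^\nu$. The operator $\pa_x^{-1}\Lambda^\alpha$ has order $\alpha-1$, so $A$ is bounded in $C^{1-\alpha+\nu}$. As $w$ is uniformly Lipschitz, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Lemma \ref{lem:break} with $\varsigma=-1$ and
\[
\omega(\xi,t)=\Gamma e^{Lt}\int_0^\xi e^{-M\tau^\nu}d\tau.
\]
Given $M$, we choose $\Gamma$ so large that \eqref{eq:mod} holds initially and $\omega\ge\xi$ on $[0,1]$. Suppose there is a breakthrough. Then
\[
B(0)=\int_0^\xi\tau|\omega''(\tau)|\,d\tau\ge cM\xi^{1+\nu}\omega'(\xi).
\]
Since $\rho\ge c$, we get $\cD\ge cM\xi^{1-\alpha+\nu}\omega'$. On the other hand, $\omega=|[u]_I|\le C\xi^{1-\alpha+\nu}$ by Lemma \ref{lem:holder}. So we can fix $M$ such that $\cD\ge(1+\alpha)\omega\omega'$.

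Every interval $J$ of length $\xi$ satisfies $-\omega\le[u]_J\le C\xi$ and $|[w]_J|\le C\xi$. Hence $|[A]_J|\le C\omega$, and $|\int_Ib_s|\le C\|R_s\|_{L^1}\omega\le Cs^\epsilon\omega$. By \eqref{eq:I}, the right side of \eqref{eq:break} is at most $C\omega$, with $C$ independent of $\Gamma$ and $L$. Thus $L\omega\le C\omega$, which is false for large $L$.

We conclude that $\pa_xu\ge-C$, so \eqref{eq:crit} holds for every finite $T\le T_*$. By Theorem \ref{thm:local}, $T_*=\infty$. The bound on $Y$, with $N+1$ in place of $N$, gives \eqref{eq:bound}.
\end{proof}

\begin{remark}
The bounds depend on $T$, and we have not tried to optimize their growth. The restriction $\beta\le\alpha$ enters already in \eqref{eq:w}: for $\beta>\alpha$ the force is an operator of positive order applied to $u-w$. The argument therefore says nothing about repulsive potentials with $\beta>\alpha$.
\end{remark}

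\section{Attraction beyond the order of the alignment}

When $\beta>\alpha$ and $k>0$, the constant state has unstable modes whose growth rates are unbounded. We turn this into a nonlinear statement by a Hadamard type argument, in the spirit of \cite{Met}.

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Suppose that such a solution exists. Constants may depend on $M$ and $N$, but not on $n$. Let $\theta=\rho-1$ and $p=\pa_xu$. The nonzero frequencies of $\theta$ and $u$ are multiples of $n$. Also $\int\theta=0$, and conservation of momentum gives $\int u=-\int\theta u$. Hence
\[
\|\theta\|_{H^3}+\|u\|_{H^3}\le Cn^{3-N}\qquad\text{on }[0,T].
\]
The equations read
\begin{align*}
\pa_t\theta+p&=-\pa_x(\theta u),\\
\pa_tp+\Lambda^\alpha p+k\Lambda^\beta\theta&=\pa_x\big(u\Lambda^\alpha\theta-\Lambda^\alpha(\theta u)-u\pa_xu\big),
\end{align*}
and both right sides have $L^2$ norm at most $Cn^{6-2N}$.

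Let $\zeta=2\pi n$, and let $\lambda_n>0$ solve $\lambda_n(\lambda_n+\zeta^\alpha)=k\zeta^\beta$. Then $\lambda_n\ge cn^{\min\{\beta/2,\,\beta-\alpha\}}$. In terms of the $n$-th Fourier coefficients, define
\[
z(t)=\widehat\theta(n,t)-\frac{\widehat p(n,t)}{\lambda_n+\zeta^\alpha}.
\]
Then $|z|\le C$, $z(0)=\frac12n^{-N-3}$, and $|z'-\lambda_nz|\le Cn^{6-2N}$. Since $N\ge9$ and $\lambda_n\to\infty$, for large $n$ we get
\[
|z(T)|\ge e^{\lambda_nT}\Big(\frac12n^{-N-3}-\frac{Cn^{6-2N}}{\lambda_n}\Big)\ge\frac14n^{-N-3}e^{\lambda_nT}.
\]
The right side tends to infinity with $n$, which contradicts $|z|\le C$.
\end{proof}

\end{document}
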